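\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lagrangian surgery without neck-stretching]{Immersed Floer cohomology and Lagrangian surgery without neck-stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Palmer-Woodward that immersed Floer cohomology and the disk potential are unchanged by surgery at a double point, when the valuation of the bounding cochain there is minus the area of the surgery. We construct an isomorphism, modulo positive energy, between the immersion and a push-off of its surgery. The only curves to be counted are gradient strips and two flat quadrants. The result is an equivalence of Fukaya algebras in every dimension at least two. The explicit change of bounding cochain holds in a model of the surgered algebra obtained from this equivalence.
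\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Akaho-Joyce \cite{aj}, extending Fukaya-Oh-Ohta-Ono \cite{fooo}, attach a curved $A_\infty$ algebra to a self-transverse Lagrangian immersion. Each solution of its projective Maurer-Cartan equation has a disk potential and a Floer cohomology group. As the immersion moves, the valuation of the solution at a double point may decrease through zero. Joyce \cite{joyce} proposed that one should then smooth the double point by the surgery of Lalonde-Sikorav \cite{ls} and Polterovich \cite{pol}, and that Floer theory does not notice the change.

Palmer-Woodward \cite[Theorem 1.3]{pw} proved this by stretching the neck around the double point, classifying the curves in the local model, and gluing. Their argument builds on the analysis of a smoothed corner in Fukaya-Oh-Ohta-Ono \cite[Chapter 10]{fooo}. Monotone surfaces were treated by Dimitroglou Rizell--Ekholm--Tonkonog \cite{det}, and an exact version by Chantraine--Dimitroglou Rizell--Ghiggini--Golovko \cite[Section 8]{cdgg}. The proof given here never matches the disks bounding the immersion with those bounding its surgery.

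Let $\Lambda$ be the Novikov field over $\C$ with variable $q$. Write $\Lambda_{\ge0}$ for its valuation ring and $\Lambda_0$ for the elements of valuation zero. Let $X$ be a compact rational symplectic manifold and $\phi_0:L_0\to X$ a compact self-transverse Lagrangian immersion of dimension $n\ge2$. We equip it with an orientation, a relative spin structure, and a $\Lambda_0$-valued local system $y$ on its image. Let $x=(x_-,x_+)$ be an odd ordered double point, $\ol x$ the opposite ordering, and $\phi_\eps$ a surgery at $x$ of area $A>0$. Both immersions are assumed rational, so that their treed disk algebras $CF(\phi_0)$ and $CF(\phi_\eps)$ are defined.

The generators of $CF(\phi_\eps)$ are those of $CF(\phi_0)$, with $x,\ol x$ replaced by a meridian $\mu$ and a longitude $\lambda$ of the handle. For $\tau\in\Lambda_0$ let $y_\tau$ be the local system on $\phi_\eps$ obtained from $y$ by inserting holonomy $\tau$ along the handle. Details are in Section \ref{sec:model}.

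\begin{definition}
Let $MC_\delta(\phi)$ be the set of odd solutions of
\[ \sum_{d\ge0}m_d(b,\dots,b)=W(b)\,1 \]
whose coefficients have positive valuation, except that at each ordered double point $x'$ we ask only for
\[ \val b(x')>-\delta,\qquad \val b(x')+\val b(\ol{x}')>0 . \]
Let $MC_\delta(\phi_0,\eps)\subset MC_\delta(\phi_0)$ be the subset on which $\val b_0(x)=-A$. For $b_0$ in this subset write $b_0=b_\cap+b_0(x)x+b_0(\ol x)\ol x$, and following \cite{pw} set
\[
\Psi(b_0)=b_\cap+\ln\big(b_0(x)q^A\big)\,\mu+
\begin{cases}
b_0(x)b_0(\ol x)\,\lambda & n>2,\\
\ln\big(1+b_0(x)b_0(\ol x)\big)\,\lambda & n=2.
\end{cases}
\]
\end{definition}

Two filtered $A_\infty$ algebras are \emph{equivalent}, or \emph{models} of each other, if they are joined by a chain of strictly unital filtered morphisms that are quasi-isomorphisms modulo positive valuation. Such morphisms are homotopy equivalences \cite[Theorem 4.2.45]{fooo}. We filter $CF(\phi_0)$ so that $q^{-A}x$ and $q^A\ol x$ have valuation zero.

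\begin{theorem}\label{thm:main}
There is $\delta>0$ such that for every odd double point $x$ and every surgery at $x$ of area $A<\delta$, there are perturbation systems for $\phi_0$ and $\phi_\eps$ with the following properties.
\begin{enumerate}
\item\label{ita} {\rm (Invariance)} For each $\tau\in\Lambda_0$, the deformation of $CF(\phi_0)$ by $\tau q^{-A}x$ is equivalent to $CF(\phi_\eps,y_\tau)$. For each $b_0\in MC_\delta(\phi_0,\eps)$ there is $b_\eps\in MC_\delta(\phi_\eps,y_\tau)$, where $\tau=b_0(x)q^A$, with
\[ W(b_\eps)=W(b_0),\qquad HF(\phi_\eps,y_\tau,b_\eps)\cong HF(\phi_0,b_0) \]
as algebras. Conversely, every $b_\eps\in MC_\delta(\phi_\eps,y_\tau)$ has such a partner in $MC_\delta(\phi_0,\eps)$.
\item\label{itb} {\rm (Change of bounding cochain)} The algebra $CF(\phi_\eps,y_1)$ has a model $CF^\flat(\phi_\eps)$, on the same generators, in which $\Psi(b_0)$ solves the projective Maurer-Cartan equation with potential $W(b_0)$ for every $b_0\in MC_\delta(\phi_0,\eps)$. The derivative of $\Psi$ at $b_0$ induces an isomorphism from $HF(\phi_0,b_0)$ to the Floer cohomology of $\Psi(b_0)$.
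\end{enumerate}
\end{theorem}

Three hypotheses of \cite{pw} are not needed: the vanishing of $b_0$ on the cells near $x_\pm$, the rotation-invariance assumption for $n=2$, and the condition $b_0(\ol x)=0$ for $n>2$. The last was conjectured there to be unnecessary.

\begin{remark} {\rm (Models)}
A chain-level formula such as $\Psi$ requires a special choice of model. Palmer-Woodward state their theorem for suitable perturbation systems. The algebras in which they verify the formula are the broken algebras of the neck-stretching limit, which are homotopy equivalent to the treed disk algebras \cite[Sections 6.7 and 8.3]{pw}. Part \eqref{itb} has the same form, but our model is written down algebraically: it counts disks bounding $\phi_0$ and reads a corner at $x$ as a passage through the handle. Thus the substance is in \eqref{ita}, and \eqref{itb} is a change of coordinates.

We do not show that $CF^\flat(\phi_\eps)$ is itself the treed disk algebra of a perturbation system. For treed disk algebras our result is \eqref{ita}. There the term $\ln(\tau)\mu$ of $\Psi$ appears as the holonomy, and the coefficients of $b_\eps$ come from an iteration rather than a formula.
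\end{remark}

\noindent\emph{Outline of proof.}
In Section \ref{sec:surgery} we move the surgery to a Lagrangian $L'$ whose handle lies on a round sphere and which is otherwise a small graph over $L_0$. In Section \ref{sec:algebra} we rescale the generators so that the disks near $L_0$ have weight zero and all others have positive weight. Section \ref{sec:disks} shows that the two branes are isomorphic in weight zero. Floer's theorem describes the strips without a corner at $x$, and Lelong's inequality shows that the rigid strips with such a corner are flat quadrants. Section \ref{sec:proof} deduces the theorem by algebra.

Several of these ideas have appeared before. Deriving wall-crossing formulas from a local isomorphism of branes goes back to Seidel \cite{se:lect} and Pascaleff-Tonkonog \cite{pt}. The closest precedent is Hong-Kim-Lau \cite{hkl}, who compare an immersed two-sphere with its smoothings by finding a closed invertible intersection point. Transferring bounding cochains across a bimodule is Fukaya's method of cyclic elements \cite[Proposition 6.6]{fu:corr}; see also Hicks \cite{hi:wall}, \cite[Appendix B]{hi:trop}. We package it in a triangular algebra, as in Keller \cite{keller}. The area estimate of Section \ref{sec:algebra} is a variant of Fukaya's trick \cite{fu:cyc}.

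\section{Lagrangian surgery}\label{sec:surgery}

We fix conventions for the surgery and then put it in a convenient position relative to $L_0$.

\subsection{The local model}\label{sec:model}

After multiplying $\omega$ by an integer, choose a Darboux ball $B\subset\C^n$ of radius one about the double point, in which the branches through $x_-$ and $x_+$ are $\R^n$ and $i\R^n$. A corner of a disk has type $x$ if the boundary arrives along $i\R^n$ and leaves along $\R^n$, as it does for the first quadrant. An output $x$ is a corner of type $\ol x$.

A \emph{profile} is an embedded path $\gamma$ in the sector $-\pi/4<\theta<3\pi/4$ of the punctured unit disk that begins along the positive real axis and ends along the positive imaginary axis. The surgery replaces the two branches by the handle
\[ H_\gamma=\{\gamma(s)v : v\in S^{n-1}\subset\R^n\}, \qquad\text{of area}\quad A=\int_\gamma \tfrac12 r^2\,d\theta . \]
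Two profiles of equal area are joined by a family of constant area. The corresponding isotopy of handles is exact, so the two surgeries differ by a Hamiltonian diffeomorphism supported in $B$.

Since $x$ is odd, the orientation and relative spin structure of $\phi_0$ extend over the handle.\footnote{For $n=2$ the spin structure on the meridian is therefore the bounding one, as in \cite{det}. Using the other one amounts to inserting holonomy $-1$ around the meridian, which is how we read the convention of \cite{pw}.} Parallel transport of $y_\tau$ from the imaginary end of the handle to the real end is $\tau$ times the identification given by $y$ at the double point. The sign of the generator $x$ is an orientation convention, which we fix in Proposition \ref{prop:iso}.

We use Morse functions that agree outside $B$ and equal $\Re z_1+\Im z_1$ in $B$. On a handle with convex profile this function has exactly two critical points, whose cells are $\mu$ and $\lambda$. In particular, the critical points of degree zero lie outside $B$.

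\subsection{A push-off of the surgery}

Fix a plumbing neighborhood $N\supset B$ that retracts onto $\phi_0(L_0)$. Fix a primitive $\vartheta$ of $\omega$ on $N$ that vanishes on $\phi_0(L_0)$ and equals $\frac12\sum r_j^2d\theta_j$ on $B$. Given $A$, we choose in turn constants $A\gg\eta\gg\kappa>0$, and define $T$ and $R$ by
\[ T=A+2\eta=\pi R^2/4 . \]

Take a profile that follows the circle of radius $R$ from an angle slightly below $0$ to an angle slightly above $\pi/2$. Continue it at each end by a thin \emph{tail} that stays outside this circle and strictly outside the first quadrant until it merges with the axis at radius $3/4$. We arrange that the profile is nowhere parallel to $e^{i\pi/4}$, and that each of the two thin regions between the profile and the axes has area $\eta$. The area of this surgery is $T-2\eta=A$.

Now apply a generic Hamiltonian diffeomorphism of size $O(\kappa)$ that, near the round part of the handle, is the time $\pm\kappa$ flow of
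\[ h(z)=\Re\big(z_1/\sqrt{z\cdot z}\big),\qquad z\cdot z=z_1^2+\dots+z_n^2 . \]
Call the result $L'$. It is the image of $\phi_\eps$ under a Hamiltonian diffeomorphism, by which we transport all its data. We take $T$ and $\kappa$ rational and adjust the perturbation near the remaining intersection points so that $L_0\sqcup L'$ is rational.

A corner at a point of $L_0\cap L'$ is called \emph{mixed}. For a disk $u$ bounding $L_0\cup L'$, let $k(u)$ be the number of corners of type $x$ minus the number of type $\ol x$.

\begin{lemma}\label{lem:position}
The Lagrangian $L'$ has the following properties.
\begin{enumerate}
\item {\rm (Roundness)} It misses the open ball $|z|<R$ and contains the two arcs $\pm Re^{i\theta}e_1$, $0\le\theta\le\pi/2$.
\item {\rm (Intersections)} Apart from a collar of a meridian, $L'$ is the graph of $df$ in a Weinstein neighborhood of $L_0$. Here $f$ is a Morse function on the complement of the balls of radius $R/2$ about $x_\pm$. The points of $L_0\cap L'$ are the critical points of $f$, called \emph{diagonal}, and two points near each other double point. The diagonal points satisfy $|f|<\eta/2$, except for the following four, whose subscripts are their Morse indices:
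\[
\begin{array}{c|cccc}
 & w_0=iRe_1 & w_{n-1}=-iRe_1 & v_1=Re_1 & v_n=-Re_1\\ \hline
f & -\eta-\kappa & -\eta+\kappa & \eta-\kappa & \eta+\kappa
\end{array}
\]
\item {\rm (Areas)} One can define $f$ at the other intersection points, with $|f|<\eta/2$, so that every disk in $N$ bounding $L_0\cup L'$ has area
\begin{equation}\label{eq:area}
\omega(u)=A\,k(u)+\sum\pm f(a).
\end{equation}
The sum is over the mixed corners $a$, with sign $+$ where the boundary passes from $L_0$ to $L'$ and sign $-$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $h$ is invariant under complex scalars, and $dh=0$ along $\C e_1$. Hence its flow preserves $|z|$, commutes with multiplication by $e^{i\theta}$, and fixes the points of $\C e_1$. This gives (a).

For (b), use a Weinstein neighborhood whose fibers near $x_\pm$ are parallel to $e^{i\pi/4}\R^n$. Before the perturbation, each half of the handle is the graph of the differential of a radial function $f$, which vanishes beyond the tails. Moving inward along $\R^n$, this function rises to a nondegenerate \emph{ridge} $f=\eta$ on the sphere of radius $R$. It then falls, to a value of order $-R^2$ at radius $R/2$. On $i\R^n$ it does the opposite, with a \emph{valley} $f=-\eta$.

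For one sign of the flow, the perturbation adds $-\kappa h+O(\kappa^2)$ near both spheres. Each sphere therefore breaks into two critical points. These are its intersections with $\C e_1$, where the value changes by exactly $\mp\kappa$. Any other critical point lies where the unperturbed function is close to zero.

For (c), cut $L'$ along a meridian. Then $\vartheta|_{L'}$ has a primitive that equals $-f$ at the diagonal points and jumps by $A$ across the cut. It takes equal values at the two preimages of each double point of $L'$, because $L'$ is a Hamiltonian image of the surgery. Use this primitive to define $-f$ at the other intersection points. The loop $\partial u$ is null-homotopic in $N$, so its net number of passages from $\R^n$ to $i\R^n$ through the handle equals $k(u)$. Stokes' theorem gives \eqref{eq:area}.
\end{proof}

\section{Fukaya algebras}\label{sec:algebra}

In this section we recall the foundations and separate the disks near $L_0$ from all the others.

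\subsection{Treed disks}

Fix a compatible almost complex structure $J$ that is standard on $B$. We use the construction of Charest-Woodward \cite[Chapter 4]{flips} and Palmer-Woodward \cite{pw:flow}, which is based on Cieliebak-Mohnke \cite{cm}. The version with several objects is in Venugopalan-Woodward-Xu \cite{vwx}.

\begin{theorem}\label{thm:found}
A rational self-transverse brane admits perturbation systems, with almost complex structures arbitrarily $C^0$-close to $J$ and arbitrarily small Hamiltonian terms, having the following properties. The counts of rigid treed disks, weighted by sign, holonomy and $q^{\omega(u)}$, define a strictly unital $A_\infty$ algebra. It is generated by the Morse cells, the ordered double points, the strict unit, and a homotopy from the strict unit to the sum of the top cells. For given inputs, finitely many configurations contribute below any area bound. For a disjoint union of two branes the system restricts to a system for each, and giving each its own units produces an $A_\infty$ category with two objects.
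\end{theorem}

We apply this to $L_0\sqcup L'$. The perturbation is chosen last, and is as small as the estimates below require. Write $M$ and $M'$ for the two mixed morphism spaces, where $M$ is the one whose differential raises $f$. In a rigid configuration no interior edge maps to a self-intersection point, since its length could be varied. So every corner of a component is an input or the output of the whole configuration.

We also use three standard tools. The \emph{monotonicity lemma} \cite{sik} bounds the area of a curve through the center of a ball of radius $r$ below by $cr^2$, if its boundary in the ball lies on a smooth Lagrangian. The constant is uniform for bounded geometry and bounded families of tame structures. \emph{Gromov compactness} holds for $C^0$-convergent almost complex structures \cite{is}. In the absence of bubbling, counts of strips for different regular data are related by the usual cobordisms and \emph{continuation maps}; see \cite{cw} for data involving a Donaldson hypersurface.

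\subsection{Small and large disks}

For each double point other than $x$, choose an ordering $x'$ and a number $A_{x'}\in(-\delta,\delta)$. These numbers serve only to allow negative valuations at $x'$. Let $k_{x'}(u)$ be the net number of times $\partial u$ switches branch at $x'$. Define the \emph{weight} of a disk by
\[ E(u)=\omega(u)-A\,k(u)-\sum\pm f(a)-\sum_{x'}A_{x'}k_{x'}(u). \]

\begin{lemma}\label{lem:gap}
There are constants $\hbar,C,\delta>0$, independent of the surgery, with the following property for $A<\delta$. Every disk component with at most four mixed corners satisfies $k(u)\le C\omega(u)+5$, and is of one of two kinds:
\begin{enumerate}
\item {\rm (Small)} $\omega(u)<\hbar$, the disk lies in $N$, all $k_{x'}(u)$ vanish, and $E(u)=0$;
\item {\rm (Large)} $E(u)\ge\omega(u)/2\ge\hbar/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary lies in a fixed compact subset of $N$. By monotonicity there is $\hbar>0$, less than the area of any non-constant sphere, such that disks of area less than $\hbar$ stay in $N$. For these disks $\partial u$ is null-homotopic in $N$, so $k_{x'}(u)=0$, and $E(u)=0$ by \eqref{eq:area}.

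In general $k_{x'}(u)$ is the integral over $\partial u$ of a fixed one-form on $X$ that is closed on $N$. Stokes' theorem and tameness give $|k_{x'}(u)|\le C\omega(u)+1$. The constant term absorbs the Hamiltonian perturbation.

To bound $k(u)$ we need a form that sees $L_0$ but not $L'$. Put $Q=z\cdot z$. Let $\chi$ be a monotone function that rises from $0$ to $1$ on $[1/9,1/4]$. Let $\rho$ be a cutoff equal to $1$ for $|\Im z|\le1/10$ and to $0$ for $|\Im z|\ge1/5$. On the support of $\rho\,\chi'(\Re Q)$ the only part of $L'$ is the real tail, where $\Im Q<-\nu$ for some $\nu>0$. Let $g$ be a monotone function that rises from $0$ to $1$ on $[-\nu,0]$, and set
\[ \alpha=\rho\,g(\Im Q)\,d\big(\chi(\Re Q)\big). \]
This form is supported in $B$. It vanishes on $L'$ and on $i\R^n$, and equals $d\chi(|z|^2)$ on $\R^n$. Integrating along the boundary arcs on $L_0$ gives $k(u)\le\int_{\partial u}\alpha+4$. Moreover
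\[ d\alpha=-\rho g'\chi'\,d\Re Q\wedge d\Im Q+g\,d\rho\wedge d\big(\chi(\Re Q)\big). \]
The first term is non-positive on complex lines, and the second is bounded independently of $A,\eta,\kappa$. So for small enough perturbation $\int u^*d\alpha\le C\omega(u)+1$, which is the bound on $k(u)$.

Since $\eta<A<\delta$, these estimates give $E(u)\ge\omega(u)-C'\delta(\omega(u)+1)$ for a fixed $C'$. For small $\delta$ this is at least $\omega(u)/2$ whenever $\omega(u)\ge\hbar$.
\end{proof}

By \eqref{eq:area}, a small disk without mixed corners has zero area and $k(u)=0$. Non-constant spheres count as large components, with $E=\omega$.

\subsection{The reduced category}

Rescale the generators by setting $\hat x=q^{-A}x$ and $\check x=q^A\ol x$. Multiply each $a\in M$ by $q^{f(a)}$ and each $a\in M'$ by $q^{-f(a)}$. Finally, multiply each generator that switches branch at $x'$ by $q^{\mp A_{x'}}$, according to the direction of the switch. In the new basis a configuration contributes $q^E$, where $E$ is the sum of the weights of its components.

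Give $L'$ the local system $y_\tau$, and deform all operations by inserting $\tau\hat x$ any number of times along $L_0$. Consider an operation with at most three mixed inputs. By Lemma \ref{lem:gap}, all its exponents are non-negative. A bound on $E$ bounds the number and area of the large components, and at most two components have mixed corners. It therefore bounds the total area and $\sum k(u)$, and hence the number of insertions. So the deformed operations converge, and modulo any power of $q$ they involve finitely many powers of $\tau$.

We obtain strictly unital algebras $\A_0$ and $\A_1$ over $\Lambda_{\ge0}$, belonging to $L_0$ and $L'$, and bimodules $M,M'$. A bar denotes reduction modulo positive valuation. The reduced operations count configurations all of whose components are small. They agree with the full operations modulo $q^\zeta$ for some $\zeta>0$.

The reduced curvatures vanish. Indeed, a contribution would have zero area and $\sum k(u)=0$. It would then either have no inputs, and be unstable, or have one input $x$ and output $x$, which is excluded by parity. The $A_\infty$ relations with at most three mixed inputs now make the reduced cohomology groups into a unital category with two objects.

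Since $N$ retracts to $\phi_0(L_0)$, it has a grading in which $L_0$ is graded and $x$ has degree one. Then $\ol x$ has degree $n-1$, and the surgery is graded compatibly with $L_0$ \cite[Section 2e]{se:gr}. The reduced operation $\ol m_d$ has degree $2-d$. A diagonal point of Morse index $j$ has degree $j$ in $\ol M$ and degree $n-j$ in $\ol M'$.

We need only the differentials of diagonal points, and those products of two diagonal points that have degree zero or lie in $\ol\A_1$. Their outputs are diagonal points or cells, because all $k_{x'}$ vanish and $x,\ol x$ have positive degree. Each contribution consists of a single disk. For an unmixed component would have no corner of type $\ol x$, hence no corners and no inputs, and such components of zero area make the configuration unstable.

\section{Holomorphic disks bounding the handle}\label{sec:disks}

We show that the two objects of the reduced category are isomorphic. A \emph{strip from $a$ to $a'$} is a small disk with mixed corners at diagonal points $a,a'$, with $k\ge0$ corners of type $x$ and no others, and with area
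\[ kA+f(a')-f(a). \]
The input is $a$ for the differential of $\ol M$, and $a'$ for that of $\ol M'$.

Near the sphere $\Sigma=\{|z|=1/2\}$, the distance between $L_0$ and $L'$ is bounded below independently of $\kappa$. Monotonicity gives the following, for any fixed bounded family of almost complex structures and small enough $\kappa$:
\begin{equation}\label{eq:barrier}
\text{a strip that meets $\Sigma$ has area greater than $2\kappa$ near $\Sigma$.}
\end{equation}

\subsection{Strips with corners}

\begin{lemma}\label{lem:corner}
A strip from $a$ to $a'$ with $k\ge1$ has $k=1$, satisfies $f(a')-f(a)\ge2\eta$, and does not meet $\Sigma$. The signed counts of such strips from $w_0$ to $v_1$, and from $w_{n-1}$ to $v_n$, are $\pm1$.
\end{lemma}

\begin{proof}
First let $u$ be holomorphic for the unperturbed $J$. We recall the proof of Lelong's inequality. The form $\beta=\vartheta/|z|^2$ vanishes on $\R^n\cup i\R^n$, and $d\beta$ is a positive multiple of the pull-back of the Fubini-Study form. Since $L'$ misses the open ball of radius $R$, for regular values $r<R$ we have
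\[ \frac1{r^2}\int_{|u|\le r}u^*\omega=\int_{|u|=r}u^*\beta . \]
The right side is non-decreasing in $r$, its increments being integrals of $u^*d\beta$. As $r\to0$ it tends to half the total angle of $u$ at the origin, to which each corner contributes at least $\pi/4$. Hence
\[ \int_{|u|<R}u^*\omega\ \ge\ k\pi R^2/4=kA+2k\eta . \]
The total area is $kA+f(a')-f(a)\le kA+2\eta+2\kappa$. It follows that $k=1$, that $f(a')-f(a)\ge2\eta$, and that the area outside the ball is at most $2\kappa$. By \eqref{eq:barrier}, the strip misses $\Sigma$.

For the two pairs in the statement, $f(a')-f(a)=2\eta$ and equality holds. Then $u$ lies in the closed ball, has total angle $\pi/2$ at the origin, and satisfies $u^*d\beta=0$. So it lies in a complex line and is the flat quadrant
\[ \{\pm re^{i\theta}e_1:\ 0\le r\le R,\ 0\le\theta\le\pi/2\}, \]
with the sign determined by its corners. Both quadrants do bound $L_0\cup L'$, by Lemma \ref{lem:position}.

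The quadrants are regular. By the $O(n-1)$ symmetry of $h$, the linearized operator splits along the coordinate lines. The first summand belongs to an embedded triangle in the plane, and is invertible. In each other summand the boundary conditions are $\R$ and $i\R$ on the straight sides and $e^{i(\theta+\theta_0)}\R$ on the arc. The angle $\theta_0$ is constant because the flow of $h$ commutes with rotation, and $\theta_0\notin\pi\mathbb Z$ by transversality. Division by $z_1$ turns this into the problem for a constant strip between the transverse lines $\R$ and $e^{i\theta_0}\R$, which is invertible.

Now let the perturbation tend to zero. Finitely many values of $k$ and of the area occur, by Lemma \ref{lem:gap}. A limit of perturbed strips is a broken $J$-holomorphic strip. Any bubble is constant with net corner count zero, so the $k$ corners remain on the non-constant components. The inequalities above apply to the union of these components, so the first sentence of the lemma holds for small perturbations. It also forbids breaking for the two pairs in question, since the piece with the corner would have $f(a')-f(a)<2\eta$. The two counts are therefore unchanged along a homotopy from $J$ to the perturbed data.
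\end{proof}

\subsection{Strips without corners}

Let $\partial$ be the part of the reduced differential that counts strips with $k=0$.

\begin{lemma}\label{lem:morse}
There are degree zero combinations $e\in\ol M$ and $e'\in\ol M'$ of diagonal points, with coefficient one at $w_0$ and $v_n$ respectively, such that the strips with $k=0$ have the following properties.
\begin{enumerate}
\item {\rm (Differentials)} $\partial e=\pm v_1$ and $\partial e'=\pm w_{n-1}$.
\item {\rm (Points)} For a generic point $p$ of $L_0$ or $L'$ outside $B$, the count of strips from $e$ to $e'$ whose boundary passes through $p$ is $\pm1$.
\item {\rm (Meridian)} The boundaries on $L'$ of the strips from $w_0$ to $w_{n-1}$ sweep out a cycle homologous to a meridian, up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We first move the problem to $T^*L_0$. Remove from $L_0$ the balls of radius $R$ about $x_\pm$, and let $U$ be the $R/10$-neighborhood of what remains, in the Weinstein neighborhood. Lift a strip with $k=0$ to the covering of $N$ that unfolds the double points, where $U$ is embedded. Near $\partial U$ the boundary conditions of the strip are pieces of $\R^n$, of $i\R^n$, and of the round part of the handle. Their geometry is bounded independently of $\eta$ and $\kappa$. Reaching $\partial U$ therefore costs area at least $cR^2$. The strip has area at most $3\eta$, so for small $\eta$ it stays in $U$.

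Extend $f$ to a Morse function on $L_0$ whose new values lie outside $[-3\eta,3\eta]$. The same argument confines strips in $T^*L_0$. So our strips are exactly those between the zero section and the graph of $df$ whose ends lie in the window $|f|\le2\eta$. The two brane structures agree along the graph, so there is no holonomy.

By Floer's theorem \cite{floer}, there is a regular time-dependent almost complex structure on $T^*L_0$ for which these strips correspond bijectively to the gradient lines of $f$. Each strip lies over its gradient line. Floer assumes that $f$ is $C^2$-small, which is achieved by rescaling the fibers. With matching spin structures the signs are those of the Morse complex; compare \cite[Section 12e]{se:bo}. This almost complex structure stays in a bounded family as $\kappa\to0$.

For Floer's structure, let $e$ be the sum of the local minima in the window and $e'$ the sum of the local maxima. The two descending lines from an index one point other than $v_1$ cannot cross the ridge. They end at minima in the window, and their contributions to $\partial e$ cancel. From $v_1$, one line descends outward to such a minimum, and the other descends inward and leaves the window. Hence $\partial e=\pm v_1$. Using the valley in place of the ridge gives $\partial e'=\pm w_{n-1}$. A generic point outside $B$ lies over exactly one gradient line, which joins a minimum to a maximum in the window. This gives (b). The lines from $w_0$ to $w_{n-1}$ fill a sphere isotopic to the valley, which gives (c).

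Now pass to the actual perturbation data by continuation, with the Lagrangians fixed. The continuation maps are the identity plus terms that strictly raise $f$ on $\ol M$ and strictly lower $f$ on $\ol M'$. Replace $e,e'$ by their images. The coefficients at $w_0$ and $v_n$ are unchanged, since these are the lowest and highest points. Also $v_1$ is the highest generator of degree one in $\ol M$, and $w_{n-1}$ is the lowest of degree one in $\ol M'$. Both are therefore fixed, and (a) persists.

The count in (b) changes by homotopy terms. These count strips through $p$ that run from $\partial e=\pm v_1$ to $e'$, or from $e$ to $\partial e'=\pm w_{n-1}$. Such a strip has area at most $2\kappa$ and must cross $\Sigma$, so by \eqref{eq:barrier} there are none. Finally, no critical value lies between $f(w_0)$ and $f(w_{n-1})$, so the cycle in (c) changes only by a cobordism.
\end{proof}

\subsection{The local isomorphism}

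\begin{proposition}\label{prop:iso}
For one choice of the sign of $x$, independent of $\tau$, the element $e$ is a cocycle whose class is an isomorphism in the reduced category.
\end{proposition}

\begin{proof}
By degree and Lemma \ref{lem:corner}, the only contribution to $\ol m_1e$ with a corner is the quadrant from $w_0$ to $v_1$. Its boundary crosses the handle from the real end to the imaginary end, so its holonomy $\tau^{-1}$ cancels the coefficient $\tau$ of its corner. Thus $\ol m_1e=\pm v_1\pm v_1$, where the second sign changes with the sign of $x$. Choose that sign so that $\ol m_1e=0$.

In the same way $\ol m_1e'=\pm w_{n-1}\pm w_{n-1}=c\,w_{n-1}$ for some number $c$. Suppose $x_-$ and $x_+$ lie on different components of $L_0$. Then the two terms come from the parts of $e'$ on these two components. Changing the sign of one part if necessary makes $c=0$, and does not affect Lemma \ref{lem:morse}(b).

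Suppose instead that $x_\pm$ lie on the same component. Consider the product of $e$ and $w_{n-1}$ in $\ol\A_1$. By Lemma \ref{lem:corner} and positivity of area, only strips from $w_0$ to $w_{n-1}$ with $k=0$ contribute. By Lemma \ref{lem:morse}(c), the product is a Morse cocycle dual to the meridian, up to sign. The meridian is non-separating, so this cocycle is not exact. If $c\ne0$, then $w_{n-1}$ would be exact, and so would its product with the cocycle $e$. Hence $c=0$.

In either case $e$ and $e'$ are cocycles. Their two products have degree zero, so they are combinations of top cells. The coefficient of a top cell counts strips from $e$ to $e'$ through its critical point, which lies outside $B$. No strip with a corner reaches that point, by Lemma \ref{lem:corner}. So every coefficient is $\pm1$, by Lemma \ref{lem:morse}(b).

Closed combinations of top cells are locally constant functions, and they multiply pointwise. Each of the two products therefore squares to the sum of the top cells, which is cohomologous to the strict unit. Thus the class of $e$ has both a left and a right inverse.
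\end{proof}

\section{Fukaya algebras under surgery}\label{sec:proof}

The rest of the proof is algebra. Write $m_d^b$ for the operations deformed by an odd element $b$, so that $m_0^b=\sum_dm_d(b,\dots,b)$.

\subsection{Equivalence of potentials and Floer cohomologies}

\begin{lemma}\label{lem:lift}
Let $\D$ and $\A$ be strictly unital $A_\infty$ algebras, free of finite rank over $\Lambda_{\ge0}$. Suppose that modulo some $q^\zeta$, $\zeta>0$, their operations have complex coefficients and their curvatures vanish. Let $p:\D\to\A$ be a coordinate projection that preserves the operations and the unit, and whose kernel $K$ has acyclic reduction. Then:
\begin{enumerate}
\item every projective Maurer-Cartan solution $b\in\A$ of positive valuation lifts to such a solution $\tilde b\in\D$, with the same potential;
\item for every such lift, $p$ induces an isomorphism of algebras $H(\D,m_1^{\tilde b})\to H(\A,m_1^b)$.
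\end{enumerate}
\end{lemma}

\begin{proof}
Choose a contraction $\sigma$ of $\ol K$, so that $\ol m_1\sigma+\sigma\ol m_1=1$. Start with any odd lift $\tilde b$ of positive valuation, and decrease $\zeta$ so that $\val\tilde b\ge\zeta$. The error $o=m_0^{\tilde b}-W(b)1$ lies in $K$ and has valuation $E\ge\zeta$.

The first $A_\infty$ relation and strict unitality give $m_1^{\tilde b}o=0$. Hence $\ol m_1o\equiv0$, and so $o\equiv\ol m_1\sigma o$, modulo $q^{E+\zeta}$. Replacing $\tilde b$ by $\tilde b-\sigma o$ therefore raises the valuation of the error by at least $\zeta$. The iteration converges, proving (a).

For (b), the null-homotopic map $m_1^{\tilde b}\sigma+\sigma m_1^{\tilde b}$ on $K$ is the identity modulo positive valuation, and so is invertible. Thus $(K,m_1^{\tilde b})$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{ita}]
Take $\delta$ as in Lemma \ref{lem:gap}, small enough for each of the finitely many double points. Restrict the perturbation system to $L_0$ and to $L'$, and pull the latter back to $\phi_\eps$ by the Hamiltonian diffeomorphism. Then $\A_1\otimes\Lambda=CF(\phi_\eps,y_\tau)$.

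The algebras $\A_0,\A_1$ and the bimodule $M$ form a triangular $A_\infty$ algebra
\[ \A_0\oplus\A_1\oplus M[-1], \]
whose unit is the sum of the two units. Let $\D$ be its deformation by the odd element $e\in M[-1]$. No convergence question arises, since operations with two inputs in $M$ vanish. The curvature of $\D$ consists of the curvatures of $\A_0,\A_1$ and the element $m_1e$. It has positive valuation, by Proposition \ref{prop:iso}.

The two projections
\[ \A_0\ \xleftarrow{\ p_0\ }\ \D\ \xrightarrow{\ p_1\ }\ \A_1 \]
preserve the operations and the units. The reduced kernel of $p_0$ is the cone of multiplication by $e$ from $\ol\A_1$ to $\ol M$. That of $p_1$ is the cone of multiplication by $e$ from $\ol\A_0$ to $\ol M$. Both cones are acyclic, by Proposition \ref{prop:iso}. Taking all $A_{x'}=0$ gives the stated equivalence.

Given $b_0\in MC_\delta(\phi_0,\eps)$, put $\tau=b_0(x)q^A$. For each other double point choose $A_{x'}\in(-\delta,\delta)$ with
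\[ -\val b_0(x')<A_{x'}<\val b_0(\ol x') , \]
which is possible by the definition of $MC_\delta$. Then $b=b_0-\tau\hat x$ has positive valuation in $\A_0$, and deforming $\A_0$ by $b$ is the same as deforming $CF(\phi_0)$ by $b_0$. Lift $b$ through $p_0$ to $\tilde b$, and set $b_\eps=p_1(\tilde b)$. This is a solution of positive valuation in $\A_1$ with potential $W(b_0)$, so it lies in $MC_\delta(\phi_\eps,y_\tau)$. Applying Lemma \ref{lem:lift}(b) to both projections and tensoring with $\Lambda$ gives
\[ HF(\phi_0,b_0)\cong H(\D,m_1^{\tilde b})\otimes\Lambda\cong HF(\phi_\eps,y_\tau,b_\eps). \]
For the converse, lift through $p_1$, project by $p_0$, and add $\tau\hat x$.
\end{proof}

\subsection{The change of bounding cochain}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{itb}]
Take $\tau=1$. Put $G(c')=c'$ for $n>2$ and $G(c')=\exp(c')-1$ for $n=2$. Define a map from the space spanned by the generators of $CF(\phi_\eps)$ to $\A_0$ by
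\[ \Phi(b_\cap+c\mu+c'\lambda)=b_\cap+(\exp(c)-1)\,\hat x+\exp(-c)\,G(c')\,\check x . \]
Substitution shows that $\Phi(\Psi(b_0))=b_0-\hat x$.

Let $\Phi_d$ be the symmetric multilinear Taylor coefficients of $\Phi$ at zero. The map $\Phi_1$ renames $\mu,\lambda$ as $\hat x,\check x$. For $d\ge2$, the map $\Phi_d$ vanishes unless all its inputs are $\mu$ or $\lambda$. It has parity $1-d$, because $\mu$ is odd, and $\lambda$ is odd in the only case in which it occurs more than once.

Since $\Phi_1$ is invertible, there is a unique $A_\infty$ structure $m^\flat$ for which $(\Phi_d)$ is an isomorphism onto $\A_0$; see \cite[Section 1c]{se:bo}. It is filtered and strictly unital. Call the resulting algebra $CF^\flat(\phi_\eps)$. By part \eqref{ita} it is a model for $CF(\phi_\eps,y_1)$.

For odd $b$, the equations for an $A_\infty$ morphism give
\begin{equation}\label{eq:flat}
D_b\Phi\big(m_0^{\flat,b}\big)=m_0^{\Phi(b)},\qquad D_b\Phi\circ m_1^{\flat,b}=m_1^{\Phi(b)}\circ D_b\Phi .
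\end{equation}
The second equation holds when the curvature is a multiple of the unit, since the $\Phi_d$ with $d\ge2$ vanish on the unit. The derivative $D_b\Phi$ is invertible and fixes the unit.

For $b=\Psi(b_0)$ the coefficient $c$ may have valuation zero, so we must check convergence. Modulo any power of $q$, only finitely many insertions of $\hat x+(\exp(c)-1)\hat x=\exp(c)\hat x$ contribute to the right sides of \eqref{eq:flat}. The other inputs have positive valuation for suitable $A_{x'}$. The maps $D_b\Phi$, its inverse, and the higher derivatives of $\Phi$ involve $c$ only through $\exp(\pm c)$. So the series in $c$ defining $m_0^{\flat,b}$ and $m_1^{\flat,b}$ are, modulo any power of $q$, Laurent polynomials in $\exp(c)$. They converge coefficient by coefficient for every branch of the logarithm.

The first equation in \eqref{eq:flat} now says that $\Psi(b_0)$ is a solution with potential $W(b_0)$. The second says that $D_{b_0}\Psi=(D_b\Phi)^{-1}$ is an isomorphism of Floer complexes.
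\end{proof}

\end{document}
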